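\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\dtw}{dtw}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\sm}{\setminus}

\title{A Near-Linear Bound for Packing Directed Cycles\\ with Congestion Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a directed graph has no family of $k$ cycles that uses every vertex at most $p$ times. Masa\v{r}\'{i}k, Muzi, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge proved that it then has a feedback vertex set of size $\Oh(k^4)$, $\Oh(k^5)$, and $\Oh(k^6)$ for $p=4$, $3$, and $2$, respectively.

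We prove the bound $k\log^{\Oh(1)}k$ for every $p\ge3$. This is optimal up to the power of the logarithm, and it answers a question of those authors. For $p=2$ we prove the bound $k^3\log^{\Oh(1)}k$.

The main tool applies to Eulerian digraphs. It turns an undirected expander whose edges are realized by directed paths into a packing of directed cycles, at the cost of one unit of congestion.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'{o}sa~\cite{EP} showed that if an undirected graph has no $k$ vertex-disjoint cycles, then $\Oh(k\log k)$ vertices suffice to meet all its cycles. Reed, Robertson, Seymour, and Thomas~\cite{RRST} proved Younger's conjecture that some function of $k$ suffices in directed graphs too. Their function is not elementary. Hatzel, Kreutzer, Milani, and Muzi~\cite{HKMM} obtained an elementary one, and a recent manuscript of Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS} gives a polynomial of degree about $2\cdot10^7$. For arc-disjoint cycles in Eulerian digraphs, Galby, Sharma, and van der Steenhoven~\cite{GSS} proved the bound $\Oh(k^4)$.

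Much more is known when the cycles may overlap. A family of cycles has \emph{congestion $p$} if no vertex lies on more than $p$ of them. Write $\fvs(G)$ for the minimum size of a feedback vertex set of $G$. Seymour~\cite{Sey} proved that $\fvs(G)=\Oh(k\log k\log\log k)$ if $G$ has no \emph{fractional} cycle packing of size $k$. For congestion $4$, $3$, and $2$, Masa\v{r}\'{i}k, Muzi, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge~\cite{MMPRS} proved the bounds $\Oh(k^4)$, $\Oh(k^5)$, and $\Oh(k^6)$. To our knowledge these have not been improved since. We show that congestion three is already as good as fractional packing, up to logarithmic factors.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $k\ge2$, and let $G$ be a directed graph with no family of $k$ cycles of congestion $p$.
\begin{enumerate}[a)]
\item If $p\ge3$, then $\fvs(G)=\Oh(k\log^Ck)$.
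\item If $p=2$, then $\fvs(G)=\Oh(k^3\log^Ck)$.
\end{enumerate}
\end{theorem}

For every fixed $p$, a logarithmic factor is necessary. Take an Eulerian orientation of an $n$-vertex expander of bounded even degree and girth $\Omega(\log n)$. It has $\fvs=\Omega(n)$ by Lemma~\ref{lem:short} below, and a family of cycles of congestion $p$ has only $\Oh(pn/\log n)$ members.

The directed treewidth $\dtw(G)$ of~\cite{JRST} is at most $\fvs(G)$. The concluding section of~\cite{MMPRS} asks whether, for some constant congestion, the absence of $k$ cycles forces $\dtw(G)\le k\,\mathrm{polylog}(k)$. So the answer is yes.

\begin{corollary}
A directed graph with no $k\ge2$ cycles of congestion $3$ has directed treewidth $\Oh(k\log^Ck)$.
\end{corollary}

We do not obtain a near-linear bound for congestion two or for disjoint cycles, and we make no attempt to optimize $C$.

Several ingredients come from earlier work. That a minimum feedback vertex set may be assumed well connected is an idea of~\cite{RRST}. Passing to an Eulerian graph of polylogarithmic degree by the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV} follows Chekuri, Ene, and Pilipczuk~\cite{CEP}. Playing each round of that game in its own well-linked set, and finding such sets through an extremal partition, follows Chuzhoy~\cite{Chu} and Chekuri and Chuzhoy~\cite{CC}. Section~\ref{sec:half} uses the untangling and crossing arguments of~\cite{MMPRS}. The new steps are the Closing Lemma and the construction of an expander with few changes of direction and congestion two.

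\paragraph{Organization and proof outline.}
In Section~\ref{sec:prelim} we pass to an Eulerian graph $H$ of small degree. Section~\ref{sec:close} shows that it is enough to find a large \emph{undirected} expander whose edges are directed paths of $H$: if these paths have congestion $c$, then we get many cycles of congestion $c+1$.

The expander is built with $c=2$. Inside a well-connected set with a small boundary, we can link terminals by walks that rarely change direction, using each vertex at most once forwards and once backwards. Section~\ref{sec:chain} finds a long chain of such sets. Section~\ref{sec:junction} attaches side branches to the chain without raising the congestion. Section~\ref{sec:wrap} plays one round of the cut-matching game in each branch and proves part~a). Part~b) is proved in Section~\ref{sec:half}.

\section{Preliminaries}\label{sec:prelim}

Paths and cycles are directed, parallel arcs are allowed, and logarithms are binary. A family of cycles may contain repetitions; removing them costs at most a factor $p$. A \emph{linkage} is a set of vertex-disjoint paths. We write $e(X,X')$ for the number of arcs between $X$ and $X'$ in either direction, $\partial X$ for the set of arcs with exactly one end in $X$, and $\partial^+X$ for the set of those that leave $X$. In an Eulerian digraph, $|\partial^+X|=|\partial X|/2$.

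\subsection{Linked sets}

A \emph{separation} is a pair $(A,B)$ of sets that cover all vertices, with no arc from $A\sm B$ to $B\sm A$. Its \emph{order} is $|A\cap B|$. A set $S$ is \emph{$\beta$-linked} if $\min(|S\sm A|,|S\sm B|)\le\beta|A\cap B|$ for every separation $(A,B)$.

\begin{lemma}\label{lem:reduce}
Let $\fvs(G)=t_0\ge1$ and $\lambda=2+\log t_0$. Then $G$ has vertex-disjoint subgraphs $G_i$ with $\sum_i\fvs(G_i)\ge t_0/2$, in each of which every minimum feedback vertex set is $3\lambda$-linked.
\end{lemma}
\begin{proof}
Let $g(x)=x-(x\log x)/(2\lambda)$ and $g(0)=0$. Choose disjoint subgraphs that maximize $\sum_ig(\fvs(G_i))$. Then $\sum_i\fvs(G_i)\ge g(t_0)\ge t_0/2$.

Let $T$ be a minimum feedback vertex set of $G_i$, let $t=|T|$, and let $(A,B)$ be a separation of $G_i$ of order $x$. Put $t_1=\fvs(G_i[A\sm B])$ and $t_2=\fvs(G_i[B\sm A])$. We have $t-x\le t_1+t_2\le t$. Since $t_2\le|T\sm A|$, we get $t_1\ge|T\sm B|-x$, and symmetrically $t_2\ge|T\sm A|-x$. By maximality,
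\[0\ge g(t_1)+g(t_2)-g(t)\ge-x+\min(t_1,t_2)/(2\lambda).\]
Hence $\min(|T\sm A|,|T\sm B|)\le(2\lambda+1)x\le3\lambda x$.
\end{proof}

The next lemma is a directed form of the standard argument with independent sets of a tangle.

\begin{lemma}\label{lem:free}
Let $S$ be $\beta$-linked, with $\beta\ge1$. There is a family of subsets of $S$, called \emph{free}, that contains $\emptyset$, is closed under taking subsets, and has the following properties.
\begin{enumerate}[(i)]
\item If $I$ is free and $|I|\le|S|/(8\beta)$, then for all but at most $5\beta|I|$ vertices $u\in S$, the set $I\cup\{u\}$ is free and larger than $I$.
\item If $I,I'$ are free and $|I|=|I'|\le|S|/(8\beta)$, then there is a linkage of size $|I|$ from $I$ to $I'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a side $X\in\{A,B\}$ of a separation $(A,B)$ \emph{small} if $|S\cap X|\le|S|/2$. As $S$ is $\beta$-linked, a small side contains at most $2\beta|A\cap B|$ vertices of $S$. Call $I$ free if $|I\cap X|\le|A\cap B|$ for every small side $X$ of every separation $(A,B)$.

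If (ii) fails, Menger's theorem gives a separation of order less than $|I|$ with $I\subseteq A$ and $I'\subseteq B$. One side contains at most $2\beta|I|$ vertices of $S$, so it is small. This is a contradiction.

For (i), call $(A,B)$ \emph{tight} if $A$ is small and $|I\cap A|=|A\cap B|$. Then $|S\cap A|\le2\beta|I|$. If $(A,B)$ and $(A',B')$ are tight, then the separations $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$ have small first sides and the same total order as the original two. As $I$ is free, both are tight. So the first sides of all tight separations together contain at most $2\beta|I|$ vertices of $S$. The same holds with the roles of the sides exchanged. Any vertex of $S\sm I$ outside these two sets can be added to $I$.
\end{proof}

\subsection{Expansion}

Let $\mu$ be a nonnegative integer weight function on vertices. A set $R$ is \emph{$(\mu,\alpha)$-expanding} if
\[e(X,R\sm X)\ge\alpha\min\bigl(\mu(X),\mu(R\sm X)\bigr)\qquad\text{for all }X\subseteq R.\]
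Directions play no role here. A set of vertices stands for its indicator function, and $\mathbf 1$ is the constant weight one. We use the usual well-linked decomposition in the following form.

\begin{lemma}\label{lem:decomp}
Let $\mu(R)\le D$, $D\ge2$, and $\alpha\le1/(8\log D)$. Then $R$ has a partition with at most $4\alpha\mu(R)\log D$ arcs between different parts, such that every part $P$ is $(\mu',\alpha)$-expanding and has $\mu'(P)\le\mu(R)$. Here $\mu'(v)=\mu(v)+e(\{v\},R\sm P)$ for $v\in P$.
\end{lemma}
\begin{proof}
While some part is not expanding, split it along a violating cut. Suppose the part has weight $d$, the sides have weights $d_1\le d_2$, and $c<\alpha d_1$ arcs are cut. The new weights $d_1+c$ and $d_2+c$ are at most $d$, and $d_1+c\le9d/16$. So the sum of $d\log d$ over all parts changes by at most
\[(d_1+c)\log(9/16)+2c\log D\le-d_1/4.\]
Hence the numbers $d_1$ sum to at most $4\mu(R)\log D$.
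\end{proof}

In each round of the \emph{cut-matching game} on a set of even size $n$, the cut player splits the set into halves, and her opponent adds a perfect matching between the halves.

\begin{lemma}[\cite{KRV}]\label{lem:krv}
The cut player can force in $\Oh(\log^2n)$ rounds that every set $A$ with $|A|\le n/2$ is left by at least $|A|/2$ matching edges.
\end{lemma}

The strategy in~\cite{KRV} is randomized. Since the game is finite and has perfect information, a deterministic one exists as well.

\begin{lemma}\label{lem:short}
Let $\Gamma$ be an Eulerian digraph with $n$ vertices and in-degrees at most $D$. Let $Z\subseteq V(\Gamma)$ have even size, and suppose $|\partial X|\ge s>0$ whenever $X$ contains exactly half of $Z$. Then $\fvs(\Gamma)\ge s/(2D)$. Moreover, after deleting any $s/(4D)$ vertices, there remains a cycle of length $\Oh(Dn\log^2n/s)$.
\end{lemma}
\begin{proof}
List a minimum feedback vertex set $T$ first, and then the other vertices in topological order. Every arc that enters a prefix $X$ has its head in $T$, so $|\partial X|\le2D|T|$. Some prefix contains half of $Z$, which proves the first claim. After the deletion, $\fvs\ge s/(4D)$. By Seymour's theorem~\cite{Sey}, quoted in the introduction, there is a fractional cycle packing of size $\Omega(s/(D\log^2n))$. Its size is at most $n$ divided by the length of a shortest cycle.
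\end{proof}

\subsection{The host graph and its regions}

We will prove the following statement.

\begin{theorem}\label{thm:linked}
Let $\lambda\ge2$ and $1\le t=\fvs(G)\le2^\lambda$, and suppose $G$ has a $3\lambda$-linked minimum feedback vertex set $T$. Then $G$ has $t/\lambda^{\Oh(1)}$ cycles of congestion $3$, and $t^{1/3}/\lambda^{\Oh(1)}$ cycles of congestion $2$.
\end{theorem}

Theorem~\ref{thm:main} follows by applying this to those subgraphs from Lemma~\ref{lem:reduce} that contain a cycle, and using $\sum_it_i^{1/3}\ge(\sum_it_i)^{1/3}$ for part~b).

Fix $G$, $T$, $t$, and $\lambda$ as in Theorem~\ref{thm:linked}. A number is \emph{polylogarithmic} if it is at most $\lambda^{\Oh(1)}$, \emph{large} if it is at least $t/\lambda^{\Oh(1)}$, and \emph{moderate} if it is at most $t\lambda^{\Oh(1)}$. We use the last two words also for the sizes of sets. In each lemma, the exponents in the conclusion depend only on those in the hypothesis. The lemmas are composed to bounded depth, so all exponents end up being absolute constants. Since $G$ has a cycle, we may assume that $t$ exceeds any fixed power of $\lambda$. We omit the rounding of large numbers.

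Let $r=\Oh(\lambda^2)$ be a number of rounds that suffices in Lemma~\ref{lem:krv} for all $n\le t$, and let $\Delta=2r$. By Lemma~\ref{lem:free} there is a set $W\subseteq T$ of even size $\Omega(t/\lambda)$ in which any two subsets of equal size are joined by a linkage. Play the cut-matching game on $W$. Given halves $A,B$, take a linkage from $A$ to $B$ and a linkage from $B$ to $A$, and answer with the matching defined by the first one.

The \emph{host} $H$ is the union of these $\Delta$ linkages, with a separate copy of an arc for each path that uses it. It is connected and Eulerian, its in-degrees are at most $\Delta$, and $V(H)$ is $(W,1/2)$-expanding. Boundaries are taken in $H$ unless another graph is named.

For $R\subseteq V(H)$, let $S(R)$ be the set of vertices of $R$ incident with $\partial R$. We call $R$ a \emph{region} if $|\partial R|$ is moderate and $R$ is $(S(R),\alpha)$-expanding, with $1/\alpha$ polylogarithmic.

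The \emph{double} $\widehat R$ consists of a copy of $H[R]$ on vertices $v^+$ and a reversed copy of $H[R]$ on vertices $v^-$. For each arc that leaves $R$ at $v$ we add an arc $(v^+,v^-)$, and for each arc that enters $R$ at $v$ we add an arc $(v^-,v^+)$. Thus $\widehat R$ is Eulerian, with in-degrees at most $\Delta$. We identify $v\in S(R)$ with $v^+$.

A \emph{run} of a path in $\widehat R$ is a maximal subpath within one copy. It is a path of $H$, possibly a single vertex, traversed forwards or backwards. A linkage of size $g$ in $\widehat R$ has at most $g+|\partial R|$ runs, and each vertex of $R$ lies on at most two of them.

\begin{lemma}\label{lem:double}
If $R$ is a region, then $S(R)$ is $\beta$-linked in $\widehat R$ for a polylogarithmic $\beta$. In particular, any two large subsets of $S(R)$ are joined by a large linkage in $\widehat R$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a separation of $\widehat R$ of order $x$. At most $\Delta x$ arcs leave $A\sm B$, so its boundary in $\widehat R$ has at most $2\Delta x$ arcs. Expansion in the first copy gives $\min(|S(R)\sm A|,|S(R)\sm B|)\le2\Delta x/\alpha$. For the last claim, choose large free subsets of both sets by Lemma~\ref{lem:free}.
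\end{proof}

\section{Closing lemma}\label{sec:close}

A \emph{$c$-network} is a digraph $Y$ with $V(Y)\subseteq V(H)$, in which each arc $(u,v)$ is assigned a path of positive length from $u$ to $v$ in $H$, called its \emph{piece}. We require that every vertex of $H$ is an internal vertex of at most $c$ pieces. The vertices of $Y$ are called \emph{nodes}. Note that $Y$ may be acyclic.

\begin{lemma}[Closing Lemma]\label{lem:close}
Let $Y$ be a $c$-network with $N$ nodes and maximum degree at most $D$, such that $V(Y)$ is $(\mathbf1,1/\kappa)$-expanding in $Y$. Suppose that $N$ is large and moderate, and that $c,D,\kappa\ge1$ are polylogarithmic. Then $H$ has a large family of cycles of congestion $c+1$.
\end{lemma}

We keep a thin random part of $Y$ and make it Eulerian by adding a single linkage. We cannot control how this linkage pairs up its ends, but undirected expansion makes the pairing irrelevant. The difficulty is that the nodes may lie behind local bottlenecks. So each node gets a short private walk, along which its flow can spread out.

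\begin{proof}
Consider the random walk on $V(Y)$ that traverses each incident arc, regardless of direction, with probability $1/(2D)$, and otherwise stays put. By Cheeger's inequality, all its $\ell$-step transition probabilities are at least $1/(2N)$ for some $\ell=\Oh(\kappa^2D^2\log N)$. Put
\[D'=2\Delta+D+c,\qquad K=\lceil27(\ell+1)\Delta\kappa D'^2\rceil.\]
A polylogarithmic integer $M\ge8K$ will be fixed later.

\emph{Stubs.} Cut an Euler tour of $H$ into \emph{segments} at every visit to a node. An \emph{object} is a segment or a piece. There are at least $N$ objects, each starts and ends at a node, and every vertex occurs at most $D'$ times on objects.

We define an \emph{out-stub} and an \emph{in-stub} for each node, one stub at a time, and assign objects to them. An object is \emph{full} once it has been assigned to $M$ stubs. The out-stub of $z$ follows the tour from a visit to $z$ until it has met at least $K$ objects that are not currently full. All these objects are assigned to it, and there are at most $K+D'\le2K$ of them. The in-stub is defined in the same way, following the tour backwards. At most $4KN/M\le N/2$ objects ever become full, so each stub does stop. A stub with no arcs is considered to run along the segment on which it would have set out.

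An object is \emph{good} if it never becomes full. A node is \emph{good} if its stubs run only along good segments. An arc of $Y$ is \emph{good} if its piece and both its ends are good. A stub runs along at most $2K$ good segments. Hence each full segment is the first full segment of at most $2(2K+1)$ stubs, and at most $24K^2N/M$ nodes are not good. So at most $28DK^2N/M$ arcs of $Y$ are not good.

The \emph{footprint} of an arc of $Y$ consists of its piece and the objects assigned to the stubs of its ends. It has at most $9K$ members, and each object is in at most $2MD$ footprints. We will use the following property.
\begin{itemize}
\item[$(*)$] If good arcs $e,e'$ have disjoint footprints, then a stub of an end of $e$ meets neither the piece of $e'$ nor a stub of an end of $e'$.
\end{itemize}
Indeed, a common vertex would lie on a good object in the footprint of $e'$. A good object is assigned to every stub that meets it, so it would be in the footprint of $e$ too.

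\emph{Thinning.} There is an absolute constant $\gamma>0$ such that, for all sufficiently big even $s$, some simple cubic graph $F$ on $s$ vertices has at least $\gamma s/2$ edges across every bisection. Map the vertices $i$ of $F$ to independent uniformly random nodes $z_i$. For each edge $f=ij$, independently choose an $\ell$-step random walk $\pi_f$ conditioned to go from $z_i$ to $z_j$. Each outcome of $\pi_f$ is at most twice as likely as for the unconditioned walk with a uniform start. So $\pi_f$ uses any given arc with probability at most $2\ell/N$.

Call $f=ij$ \emph{spoiled} if one of the following holds:
\begin{itemize}
\item $z_i=z_j$;
\item $\pi_f$ uses an arc that is not good;
\item for some edge $f'$ disjoint from $f$, an arc of $\pi_f$ and an arc of $\pi_{f'}$ have intersecting footprints.
\end{itemize}
The walks of disjoint edges are independent. So $f$ is spoiled with probability at most
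\[\frac1N+\frac{56\ell DK^2}{M}+\frac{54\ell^2KMD\,s}{N}.\]
Choose first $M$, and then an even $s=N/\lambda^{\Oh(1)}$, so that this is at most $\gamma/6$. Fix an outcome with at most $\gamma s/4$ spoiled edges.

Form $\Gamma_0$ from $F$ by deleting the spoiled edges and replacing each other edge $f$ by a private path. This path has one arc for each move of $\pi_f$, oriented as in $Y$. The digraph $\Gamma_0$ has maximum degree at most $3$ and $\Oh(s\ell)$ vertices, and each of its vertices $x$ represents a node $z(x)$. Every set that contains half of $V(F)$ has at least $\gamma s/4$ boundary arcs in $\Gamma_0$.

\emph{Balancing.} Give each $x\in V(\Gamma_0)$ a supply equal to its in-degree minus its out-degree; a negative supply is a demand. The supply of $x$ may enter $H$ anywhere on the out-stub of $z(x)$, and the demand of $x$ may leave $H$ anywhere on the in-stub of $z(x)$. We claim that all supplies can be routed to the demands with at most one unit of flow through each vertex of $H$.

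Split each unit of supply equally among the objects assigned to its stub. Each share enters its object at a vertex of the stub and follows the object to its last node. Treat the demands symmetrically. The unspoiled edges of $F$ whose walks have a given object in a footprint pairwise intersect, so there are at most three of them. Hence each object carries at most $\eta=9(\ell+1)/K$. Each vertex therefore carries at most $D'\eta$, and the imbalance left at each node is at most $D'\eta$ in absolute value.

By expansion and the max-flow min-cut theorem, these imbalances can be routed in $Y$, ignoring directions, with at most $\kappa D'\eta$ on each arc. Transferred to the pieces, this is a signed flow in $H$ of absolute value at most $\kappa D'^2\eta$ on each arc. Add $\kappa D'^2\eta$ to every arc of $H$. The flow becomes nonnegative, and no imbalance changes because $H$ is Eulerian. In total, each vertex carries at most $D'\eta+2\Delta\kappa D'^2\eta\le1$. This proves the claim.

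By integrality of flows, the routing can be done by a linkage $\Ll$ in $H$. For each path of $\Ll$, add to $\Gamma_0$ an arc from the vertex $x$ whose supply it carries to the vertex $x'$ whose demand it serves. This arc represents a walk in $H$ that follows the out-stub of $z(x)$, then the path, and then the in-stub of $z(x')$. The resulting digraph $\Gamma$ is Eulerian, with in-degrees at most $3$. No vertex is both the head and the tail of an added arc. So every cycle of $\Gamma$ uses an arc of $\Gamma_0$, and it represents a closed walk of positive length in $H$.

\emph{Cycles.} By Lemma~\ref{lem:short}, $\Gamma$ has a cycle of polylogarithmic length even after any $\gamma s/48$ vertices are deleted. Say that a cycle \emph{touches} an unspoiled edge of $F$ if it meets the path of that edge. Repeatedly take such a short cycle, and delete the paths of all edges that intersect an edge it touches. Each step deletes polylogarithmically many vertices. We obtain a large family of disjoint cycles, any two of which touch only mutually disjoint edges of $F$.

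Consider the corresponding closed walks in $H$ and a vertex $v$. At most one of the walks meets $v$ on a path of $\Ll$. If one of them meets $v$ on a stub or at the end of a piece, then by $(*)$ no other meets $v$ on a stub or on a piece. Otherwise, at most $c$ of them meet $v$ on a piece, since different walks use different pieces. So $v$ lies on at most $c+1$ walks. Take one cycle from each walk.
\end{proof}

\section{A chain of regions}\label{sec:chain}

For $v\in P\subseteq V(H)$, let $\mu_P(v)$ be the number of arcs of $\partial P$ at $v$, plus one if $v\in W$. The \emph{weight} of $P$ is $d(P)=\mu_P(P)=|\partial P|+|W\cap P|$.

The following partitioning lemma will be used twice. In it, the \emph{load} of a set $P\subseteq X$ has one of two meanings. It is either $d(P)$, or the number of paths meeting $P$ in a fixed linkage none of whose paths is contained in $X$. In both cases the load is subadditive and at most $d(P)$.

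\begin{lemma}\label{lem:partition}
Let $B$ and $\zeta$ be large. Suppose $X\subseteq V(H)$ has a partition of moderate total weight into parts of load at most $B$. Then it has such a partition in which
\begin{enumerate}[(i)]
\item every part $P$ is $(\mu_P,\alpha)$-expanding, with $1/\alpha$ polylogarithmic, and
\item at most $\zeta$ arcs join two different \emph{light} parts, that is, parts of load at most $B/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a partition into parts of load at most $B$ with minimum total weight $N$. Equivalently, it has the fewest arcs between parts. Let $q=\lceil12N/B\rceil+1$. Apply Lemma~\ref{lem:decomp} to each part $Q$ with the weights $\mu_Q$. Choose $\alpha$ so that at most $\min(N,\zeta/q^2)$ further arcs are cut in total. The new parts satisfy (i), have load at most $B$, and have total weight at most $3N$.

Pack the light parts into at most $q$ bins, each of total load at most $B/2$. If (ii) fails, then some bin or pair of bins contains more than $\zeta/q^2$ arcs between light parts. Merging all its parts into one contradicts the minimality of $N$.
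\end{proof}

Let $R,R',R''$ be disjoint regions. A \emph{connector from $R$ through $R'$ to $R''$} is a large linkage whose paths all meet $R'$, have exactly their first vertex in $R$, and have exactly their last vertex in $R''$. A \emph{chain} consists of pairwise disjoint regions $L_0,\dots,L_{2r}$ and $P_1,\dots,P_{2r}$, and connectors $\Cc_1,\dots,\Cc_{2r}$, with the following properties.
\begin{enumerate}[(C1)]
\item Each $\Cc_i$ is straight or bent. A \emph{straight} one goes from $L_{i-1}$ through $P_i$ to $L_i$. A \emph{bent} one goes from $L_{i-1}$ through $L_i$ to $P_i$, with all its internal vertices in $L_i$.
\item The internal vertices of $\Cc_i$ avoid all regions of the chain except the one it goes through.
\item Every vertex is internal to paths of at most two connectors.
\end{enumerate}

\begin{lemma}\label{lem:chain}
The host $H$ contains a chain.
\end{lemma}
\begin{proof}
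Cut the paths that form $H$ at all vertices of $T$. This gives at most $m=\Delta t$ paths, called \emph{wires}. Fix a topological order of $H-T$, and call its intervals \emph{slices}. A wire enters and leaves a slice at most once, so every slice has weight at most $2m$. Put
\[b=\frac{|W|}{3\cdot10^6\,r\lambda},\qquad\alpha_0=\frac{b}{8m\log(2m)},\qquad M=\left\lceil\frac{2(4r+1)m}{b}\right\rceil.\]
Thus $b$ is large, and $M$ and $1/\alpha_0$ are polylogarithmic.

A slice is \emph{rich} if it contains a $(\mu_P,\alpha_0)$-expanding set $P$ with $d(P)\le2m$ that meets more than $b$ wires. Such a set is a region. If a slice is not rich, then Lemma~\ref{lem:decomp} splits it, by cutting at most $b$ arcs, into parts that meet at most $b$ wires each. These parts have weight at most $3b$. Repeatedly remove the shortest rich initial slice from the order, for as long as there is one.

\medskip\noindent\textbf{Case 1: at least $M$ slices are removed.}
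Let $Q_1,\dots,Q_M$ be regions that witness the richness of the first $M$ slices. For each wire, list in increasing order the indices of the regions it meets. The lists have total length more than $Mb$. Call a triple of indices \emph{rare} if it occurs consecutively in fewer than $h=b/(2M^4)$ lists. The lists that contain a rare triple have total length at most $M^4h\le Mb/2$. So some list has at least $4r+1$ entries $i_0<i_1<\dots$ and no rare triple.

Put $L_j=Q_{i_{2j}}$ and $P_j=Q_{i_{2j-1}}$. Among the wires in whose lists $i_{2j-2},i_{2j-1},i_{2j}$ are consecutive, at least $h/\Delta$ come from the same linkage. Their subpaths from the last vertex in $L_{j-1}$ to the first vertex in $L_j$ form a straight connector $\Cc_j$. Property (C2) holds because the three indices are consecutive in the lists. Property (C3) holds because $\Cc_j$ stays in the slices numbered $i_{2j-2},\dots,i_{2j}$.

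\medskip\noindent\textbf{Case 2: fewer than $M$ slices are removed.}
Make singleton parts of the vertices of $T\cap V(H)$ and of the last vertices of the removed slices. What remains consists of at most $M$ slices that are not rich. Splitting them as above gives a partition of $V(H)$, of moderate total weight, into parts of weight at most $B=3b$.

Apply Lemma~\ref{lem:partition} with load $d$ and $\zeta=b/24$. Let $N$ be the total weight of the resulting partition, and let $Q_1,\dots,Q_q$ be the parts that are not light. Then $q\le4N/B$ is polylogarithmic.

\emph{Absorbing the light parts.} Since $V(H)$ is $(W,1/2)$-expanding, every light part $P$ has $d(P)\le3|\partial P|$. Put $\varepsilon=b/(12qN)$. Independently for each light part $P$, pick a uniformly random arc of $\partial P$. If it joins $P$ to some $Q_i$ with $e(P,Q_i)\ge\varepsilon|\partial P|$, attach $P$ to $Q_i$. Otherwise discard $P$.

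The expected discarded weight is at most $3(2\zeta+q\varepsilon N)=b/2$. The expected weight attached to $Q_i$ is at most $3|\partial Q_i|\le3B$, and it is a sum of independent terms of size at most $B/4$. By the inequalities of Markov and Chernoff, there is an outcome in which the discarded weight is at most $b$ and at most $18\lambda B$ is attached to each $Q_i$. Let $R_i$ be the union of $Q_i$ and the parts attached to it. Then
\[d(R_i)\le B^*:=60\lambda b.\]

We check that $R_i$ is a region. Let $\mu$ agree with $\mu_P$ on each part $P$. Let $X\subseteq R_i$ and $c=e(X,R_i\sm X)$. We may assume $\mu(Q_i\cap X)\le\mu(Q_i\sm X)$. Let $\mathcal A$ be the set of attached parts $P$ with $\mu(P\sm X)<\mu(P\cap X)$. By expansion, the parts outside $\mathcal A$, including $Q_i$, contribute at most $c/\alpha$ to $\mu(X)$. An arc between $Q_i$ and $P\in\mathcal A$ has an end in $Q_i\cap X$, or has an end in $P\sm X$, or crosses the cut. By expansion of $Q_i$ and of the parts in $\mathcal A$, there are at most $c/\alpha$ such arcs. Hence the parts in $\mathcal A$ have total weight at most $3c/(\alpha\varepsilon)$, and $\mu(X)\le4c/(\alpha\varepsilon)$. As $\mu\ge1$ on $S(R_i)$, the set $R_i$ is a region.

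\emph{Depth-first search.} Put $h=b/q^3$. A \emph{triple path} for distinct $i,j,l$ starts in $R_i$, ends in $R_l$, and has a nonempty interior contained in $R_j$. Call $(i,j,l)$ \emph{strong} if it has $h$ arc-disjoint triple paths. Every vertex lies on at most $\Delta$ of these. So by Menger's theorem their union contains $h/\Delta$ vertex-disjoint triple paths, which form a connector.

To \emph{explore} $R_i$, repeat the following while there is a strong triple $(i,j,l)$ with $R_j$ and $R_l$ unvisited: mark both as visited, explore $R_j$, and then explore $R_l$. When no such triple is left, $R_i$ is \emph{finished}. Whenever no exploration is running, we visit and explore an arbitrary unvisited region.

Suppose that at some time $2r$ triples are nested in the recursion. They give a chain: of the two new regions of each triple, the one being explored is the next $L_i$, and the other is $P_i$. So assume this never happens. Then at all times at most $4r$ visited regions are unfinished. We derive a contradiction.

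Let $U$ be the union of the visited regions, and put
\[f(U)=\min_{X\supseteq U}\bigl(|\partial^+X|+|W\cap X|\bigr),\qquad\varphi=200rB^*=|W|/250.\]
Visiting a region raises $f$ by at most $B^*$. Initially $f=0$, and in the end $f\ge|W|-b$. So at some moment $\varphi\le f(U)\le2\varphi$. Fix this moment and a set $X$ that attains the minimum.

For an unvisited region $R_j$, let $w_j=|W\cap R_j\sm X|$, and let $a_j$ be the number of arcs of $\partial^+X$ with head in $R_j$. We have $\sum w_j\ge247\varphi$, $\sum a_j\le2\varphi$, and $w_j\le\varphi$. The regions with $a_j>w_j/100$ contribute at most $200\varphi$ to $\sum w_j$. Among the others, choose a set $\mathcal J$ of indices with $\varphi\le\sum_{j\in\mathcal J}w_j\le2\varphi$. Then $\sum_{j\in\mathcal J}a_j\le\varphi/50$. Let $W'=\bigcup_{j\in\mathcal J}(W\cap R_j\sm X)$.

If $X'\supseteq U$ is disjoint from $W'$, then the definition of $f$ and the expansion of $H$ give
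\[|\partial^+X'|\ge\max\bigl(\varphi-|W\cap X'|,\ \tfrac14\min(|W\cap X'|,\varphi)\bigr)\ge\varphi/5.\]
So there are $\varphi/5=40rB^*$ arc-disjoint paths from $U$ to $W'$, each meeting $U$ only in its first vertex. At most $4rB^*$ of them start in an unfinished region, and at most $b$ meet a discarded part. The others are of two kinds.
\begin{itemize}
\item A path that meets two unvisited regions begins with a triple path. Its first region is finished and the other two are unvisited, so the triple is not strong. There are at most $q^3h=b$ such paths.
\item A path that meets just one unvisited region $R_j$ has $j\in\mathcal J$, and it uses an arc of $\partial^+X$ with head in $R_j$. There are at most $\varphi/50=4rB^*$ such paths.
\end{itemize}
In total there are at most $8rB^*+2b<40rB^*$ paths, a contradiction.
\end{proof}

\section{Ports and junctions}\label{sec:junction}

Routing in the double of a region while a connector passes through it would give a $3$-network. The two lemmas of this section save one unit. The first finds a subregion that much of the connector avoids.

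\begin{lemma}\label{lem:port}
Let $\Cc$ be a connector of size $h$ through a region $J$. Then some region $R\subseteq J$ meets at least $h/8$ and at most $h/2$ paths of $\Cc$.
\end{lemma}
\begin{proof}
Let the load of a set be the number of paths of $\Cc$ that meet it. For $X\subseteq J$, let $\rho(X)$ be the minimum number of arcs between parts in a partition of $X$ into parts of load at most $h/2$. Let $J$ be $(S(J),\alpha)$-expanding. The first vertices in $J$ of the paths of $\Cc$ are $h$ distinct vertices of $S(J)$, and a part of load at most $h/2$ contains at most half of them. Hence $\rho(J)\ge\alpha h/2$.

List the vertices of $H$ with those of $T$ first and the others in topological order. Every prefix has at most $2\Delta t$ boundary arcs, so its intersection with $J$ has a moderate boundary. Adding a vertex raises $\rho$ by at most $2\Delta$. So one such intersection $X$ satisfies $\alpha h/2\le\rho(X)\le\alpha h/2+2\Delta$.

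Apply Lemma~\ref{lem:partition} to $X$ with $B=h/2$ and $\zeta=\alpha h/4$. The resulting partition has more than $\zeta$ arcs between parts, so some part is not light. This part is the required region.
\end{proof}

The second lemma attaches walks to a linkage in such a way that they meet it in only one direction of travel.

\begin{lemma}\label{lem:junction}
Let $J$ be a region and $\Cc$ a linkage in $H$. Consider a large linkage in $\widehat J$ whose paths, called \emph{legs}, start on distinct paths of $\Cc$. Then we can select a large number of legs, match them to distinct paths of $\Cc$, and remove an initial part of each selected leg, so that the following holds. Each shortened leg starts on its matched path, and every vertex lies on at most two of the matched paths and the runs of the shortened legs.
\end{lemma}
\begin{proof}
Let there be $g$ legs, and put $\ell=\lceil2+2|\partial J|/g\rceil$, which is polylogarithmic. At least $g/2$ legs have at most $\ell$ runs. Discard the others.

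We proceed in rounds and discard legs and paths of $\Cc$. Whenever a path is discarded, so is the leg that starts on it. The \emph{current run} of a remaining leg is its last run that meets a remaining path. Form the bipartite graph in which a leg is adjacent to the remaining paths that its current run meets.

If this graph has no matching of size $g/(4\ell)$, then by K\H{o}nig's theorem it has a vertex cover of smaller size. Discard the cover. Fewer than $g/(4\ell)$ legs are lost, and the current run of every remaining leg moves to an earlier run. This cannot happen $\ell$ times, since some leg would survive all $\ell$ rounds.

So in some round there is a matching of size at least $g/(4\ell)$. Keep at least half of it, so that all current runs lie in the same copy of $J$. Start each leg at a vertex where its current run meets its matched path. The matched paths are met only by current runs, and these are pairwise disjoint. Any other vertex lies on at most two runs.
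\end{proof}

\section{Wrapping up the case of congestion three}\label{sec:wrap}

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:linked}]
Take a chain from Lemma~\ref{lem:chain}. For even $i$, let $\Dd_i$ consist of the paths of $\Cc_i$, each stopped at its first vertex in $L_i$. For each odd $i$ we construct a region called a \emph{port}, and a large family of \emph{links}. A link is a connected union of paths of $H$, with a designated end in each of two or three regions.

\emph{Suppose $\Cc_i$ is straight.} Let the port be the region $R\subseteq P_i$ given by Lemma~\ref{lem:port}. Let $A$ consist of the first vertices in $P_i$ of the paths of $\Cc_i$ that avoid $R$. For each path that meets $R$, follow it backwards from $R$ for as long as it stays in $P_i$. This gives a large linkage inside $P_i$ from a set $A'\subseteq S(P_i)$ to $R$.

By Lemma~\ref{lem:double} there is a large linkage from $A$ to $A'$ in $\widehat{P_i}$. Concatenating the two gives many walks from $A$ to $R$, with each vertex of $\widehat{P_i}$ on at most two of them. By Menger's theorem, $\widehat{P_i}$ has a large linkage from $A$ to the copies of vertices of $R$. Stop its paths on first reaching such a copy, and keep at least half of them, so that they end at distinct vertices of $S(R)$.

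Apply Lemma~\ref{lem:junction} to these legs and the paths of $\Cc_i$ that avoid $R$. Each shortened leg together with its matched path is a link, with ends in $L_{i-1}$, $L_i$, and the port. The paths of $\Dd_{i+1}$ form a second family of links, with ends in $L_i$ and $L_{i+1}$.

\emph{Suppose $\Cc_i$ is bent.} Let the port be $P_i$. By Lemma~\ref{lem:double}, $\widehat{L_i}$ has a large linkage from second vertices of paths of $\Cc_i$ to first vertices of paths of $\Dd_{i+1}$. Apply Lemma~\ref{lem:junction} to these legs and $\Cc_i$. A link consists of a shortened leg, its matched path, and the path of $\Dd_{i+1}$ at which the leg ends. It has ends in $L_{i-1}$, $L_{i+1}$, and the port.

\medskip
Call all the regions $L_i$ \emph{main}, except those with $i$ odd and $\Cc_i$ bent. Consecutive main regions are now joined by a large family of links, and $r$ of these families also reach a port each. The main regions and the ports are pairwise disjoint. Within one family, the ends in any region $R$ are distinct vertices of $S(R)$.

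Let $h$ be a large lower bound on the sizes of all families. Let $\beta$ be as in Lemma~\ref{lem:double} for all main regions and ports, and let $w$ be the greatest even integer not exceeding $h/(16\beta)$. Choose $w$ links from each family so that their ends in each region form a free set in its double. This can be done greedily: by Lemma~\ref{lem:free}(i), at each step at most $15\beta w<h$ links are excluded.

In the double of each main region other than the first and the last, join the two free sets by a linkage of size $w$. These linkages and the chosen links form $w$ connected \emph{strands}, and each strand has one end in every port.

Now play the cut-matching game on the strands. In round $j$, the two halves split the free set in the $j$-th port into two free sets of equal size. Join them by a linkage in the double of that port, and answer with the resulting matching of strands.

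\emph{The network.} Let $Y$ be the network whose pieces are the following paths, whenever they have positive length:
\begin{itemize}
\item the runs of the linkages just chosen and of the legs of the chosen links;
\item the connector paths in the chosen links, each cut at the start of its matched leg if it has one.
\end{itemize}
Its nodes are the ends of the pieces. It has a moderate number of nodes and maximum degree $\Oh(1)$.

We check that $Y$ is a $2$-network. A vertex in a main region or a port is internal only to runs of the one linkage chosen in that region. Consider any other vertex. If it lies in a region where Lemma~\ref{lem:junction} was applied, it is internal to at most two pieces by that lemma and (C2). Otherwise it is internal to at most two pieces by (C3).

Let $Z$ be the set of the $w$ ends in the first port. Let $X\subseteq V(Y)$ and $a=\min(|Z\cap X|,|Z\sm X|)$, and suppose that $u$ strands have nodes both inside and outside $X$. Each of these strands contains its own arc of the boundary of $X$ in $Y$. By Lemma~\ref{lem:krv}, at least $a/2-ru$ matching edges join a strand inside $X$ to a strand outside $X$, and each of them also gives its own boundary arc. So $X$ has at least $\max(u,a/2-ru)\ge a/(4r)$ boundary arcs in $Y$.

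Apply Lemma~\ref{lem:decomp} to $Y$ with the weights $\mathbf1$. Choose $\alpha$, with $1/\alpha$ polylogarithmic, so that fewer than $w/(12r)$ arcs are cut. Some part contains more than $w/3$ vertices of $Z$. Otherwise some union of parts would contain between $w/3$ and $2w/3$ of them, contrary to the previous paragraph. This part induces a $2$-network that satisfies the hypotheses of Lemma~\ref{lem:close}. We obtain a large family of cycles of congestion $3$.
\end{proof}

\section{The half-integral case}\label{sec:half}

Suppose that $G$ has no $k$ cycles of congestion $2$. We show that $t\le k^3\lambda^{\Oh(1)}$, which is the second claim of Theorem~\ref{thm:linked}.

\begin{lemma}\label{lem:pairs}
Let $\Ll$ and $\Kk$ be two of the linkages that form $H$. Then at most $24k^2|W|$ pairs $(L,K)\in\Ll\times\Kk$ intersect.
\end{lemma}
\begin{proof}
Follow alternately the paths of $\Ll$ and of the opposite linkage from the same round. This gives closed walks that together visit each vertex at most twice. Along each closed walk, split the paths of $\Ll$ greedily into maximal consecutive \emph{groups}, such that the subwalk spanned by a group is a path.

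Every group except the last, extended through the first path of the next group, contains a cycle. Taking every second group, a closed walk with $g\ge2$ groups yields at least $g/3$ cycles on disjoint stretches. A closed walk with one group yields one cycle. All these cycles together have congestion $2$, so $\Ll$ has fewer than $3k$ groups. Split $\Kk$ in the same way.

Consider a group of $a$ paths of $\Ll$, lying along a path $P$, and a group of $b$ paths of $\Kk$, lying along a path $Q$. Let $I$ be their bipartite intersection graph, and let it have $m$ edges. We claim that $m<8k(a+b)$. Summing over all pairs of groups then proves the lemma.

Suppose $m\ge8k(a+b)$. All degrees in $I$ are at most $m/(4k)$. So each group can be cut into at most $4k$ intervals, each incident with at most $m/(2k)$ edges. The pairs of intervals that induce forests in $I$ account for at most $4k(a+b)\le m/2$ edges. Covering the other pairs therefore takes at least $k$ intervals. By K\H{o}nig's theorem, there are $k$ pairs of intervals, no two sharing an interval, none of which induces a forest.

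A bipartite graph with ordered sides and no crossing edges is a forest. So each of the $k$ pairs contains paths $L$ before $L'$ and $K$ before $K'$, such that $L$ meets $K'$ and $L'$ meets $K$. Go along $P$ from $L\cap K'$ to $L'\cap K$, and return along $Q$. This closed walk contains a cycle. The $k$ cycles use disjoint stretches of $P$ and disjoint stretches of $Q$, so they have congestion $2$. This is a contradiction.
\end{proof}

Let $\Gamma$ be the digraph on $W$ with one arc for each path of the $\Delta$ linkages. It is Eulerian, its in-degrees are at most $\Delta$, and at least $|W|/4$ arcs cross every bisection. By Lemma~\ref{lem:short}, it has a cycle of polylogarithmic length even after any $|W|/(16\Delta)$ vertices are deleted.

Say that two vertices of $W$ \emph{clash} if a path starting at one of them meets a path starting at the other. By Lemma~\ref{lem:pairs}, at most $12\Delta^2k^2|W|$ pairs clash. Delete the vertices that clash with more than $800\Delta^3k^2$ others; there are at most $|W|/(32\Delta)$ of them. Now repeatedly take a short cycle of $\Gamma$, and delete its vertices and all vertices that clash with them.

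This produces at least $t/(k^2\lambda^{\Oh(1)})$ cycles of $\Gamma$ whose closed walks in $G$ are pairwise vertex-disjoint. There are fewer than $k$ of them, so $t\le k^3\lambda^{\Oh(1)}$. This completes the proofs of Theorems~\ref{thm:linked} and~\ref{thm:main}.

\section{Conclusions}

With congestion three, the Erd\H{o}s--P\'{o}sa function for directed cycles is $k$ times a polylogarithmic factor. Since $\fvs(G)$ is an upper bound on the size of every fractional packing, it follows that a fractional packing of size $k$ implies a packing of $k/\log^{\Oh(1)}k$ cycles of congestion three, however many vertices the graph has.

The statement one would most like to have is the same bound for vertex-disjoint cycles. It remains open, and so does the case of congestion two. In our proof, two units of congestion are spent on the expander and one on the linkage that balances it. A near-linear half-integral bound would follow if that linkage could be kept away from the vertices that the expander uses twice. We do not know how to do this.

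\end{document}
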